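\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\def\S{\mathbb S}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\Ab{\overline{\mathcal A}}
\def\Df{\mathcal D}
\def\D{\nabla}
\def\lan{\langle}
\def\ran{\rangle}
\def\ve{\varepsilon}

\begin{document}
\title[The Christoffel--Minkowski problem]{The Christoffel--Minkowski problem\\ by iteration of the fundamental solution\\ of the Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Christoffel--Minkowski problem asks which measures on $\S^n$ are $k$-th area measures of convex bodies. For $k=1$ it was solved by Firey and Berg, and Li, Wan and Wang expressed the solvability condition through the fundamental solution of the Laplace equation. We give a necessary and sufficient condition of the same kind for every $1\le k\le n$ and every measure, with no symmetry or regularity assumption. Iterating the fundamental solution, we obtain an explicit series of polynomials from the moments of the measure. The condition is that the sum of the series is asymptotically convex, and the series then gives the support function of the solution. We also treat the $L_p$ problem for all $p>1$.
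\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $1\le k\le n$. Given a Borel measure $\mu$ on $\S^n$, the Christoffel--Minkowski problem asks for a convex body, that is, a nonempty compact convex set $K\subset\R^{n+1}$, whose $k$-th area measure $S_k(K,\cdot)$ equals $\mu$. We write $d\omega$ for the uniform probability measure on $\S^n$ and normalize $S_k$ so that the unit ball has area measure $\omega$. After a dilation, $\mu$ is a probability measure.

Functions on $\S^n$ are extended to $\R^{n+1}$ with homogeneity one unless stated otherwise, and convexity refers to this extension. When $d\mu=f\,d\omega$, the support function $h_K$ is a convex solution to
\begin{equation}\label{e1}
\sigma_k(W_u)=f\quad\text{on }\S^n,\qquad W_u=\D^2u+uI,
\end{equation}
where $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues, normalized by $\sigma_k(I)=1$. Every area measure satisfies
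\begin{equation}\label{OT}
\int_{\S^n}x\,d\mu(x)=0 .
\end{equation}

The case $k=n$ is Minkowski's problem. The case $k=1$ was solved by Firey \cite{F67,F68} and Berg \cite{B69}: a linear formula produces a function from $\mu$, and the condition is that this function is convex. For positive Lipschitz $f$, Li, Wan and Wang \cite[Theorems 1.1 and 1.2]{LWW} put the condition in a simple form by using the fundamental solution $F(x,y)=|x-y|^{1-n}/((1-n)|\S^n|)$ of the Laplacian in $\R^{n+1}$.

For $1<k<n$, Guan and Ma \cite{GM03} proved that the convexity of $f^{-1/k}$ is sufficient for smooth positive $f$ satisfying \eqref{OT}. Guan, Ma and Zhou \cite{GMZ} constructed admissible, possibly non-convex, solutions by degree theory. Necessary and sufficient conditions were found for bodies of revolution by Firey \cite{F70a} in the smooth case, and recently for general measures by Brauner, Hofst\"atter and Ortega-Moreno \cite{BHO} and by Mussnig and Ulivelli \cite{MU}. Without symmetry the problem has remained open; see \cite{BHO,HYZ}. No family of linear inequalities can answer it, because a sum of $k$-th area measures need not be one \cite{GS}.

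In this paper we find a nonlinear formula which takes the place of the linear one. For $0\le t<1$ let
\begin{equation}\label{ft}
f_t(x)=\int_{\S^n}\frac{1-t^2}{|tx-y|^{n+1}}\,d\mu(y)=\sum_{l\ge0}t^l\mu_l(x),
\qquad s=s(t)=\tfrac12(1-t)^{n+1}.
\end{equation}
Here $\mu_l$ is the spherical harmonic component of $\mu$ of degree $l$, and $\mu_0=1$. Put $U_0=1$. When $U_0,\dots,U_{j-1}$ are known, let $w=\sum_{i<j}t^iU_i$, let $R_j$ be the coefficient of $t^j$ in
\[
f_t\,w^k-\big((1-s)w^k+s\big)\,\sigma_k(W_w),
\]
and define $U_j$ by
\begin{equation}\label{rec}
\Delta_{\S^n}U_j+\frac n2\,U_j=\frac nk\,R_j .
\end{equation}

Since $n/2$ is not an eigenvalue of $-\Delta_{\S^n}$, this determines $U_j$. Explicitly, let $\varrho\in(0,1)$ solve $\varrho(\varrho+n-1)=n/2$ and extend $R_j$ with homogeneity $\varrho-2$. Then
\begin{equation}\label{fs}
U_j(x)=\frac nk\int_{\R^{n+1}}\big(F(x,y)-F(0,y)\big)R_j(y)\,dy,\qquad x\in\S^n.
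\end{equation}
Indeed, the integral converges absolutely, is homogeneous of degree $\varrho$ in $x$, and has Laplacian $R_j$.

Each step is in fact a finite computation. The function $U_j$ is a polynomial of degree at most $j$, whose coefficients are universal polynomials in the moments of $\mu$ of order at most $j$. For instance, under \eqref{OT} we have $U_1=0$ and $U_2=-\frac{2n}{k(3n+4)}\mu_2$.

We sum the series $\sum t^jU_j$ by Mittag-Leffler's method:
\begin{equation}\label{ut}
u_t=\lim_{\delta\to0^+}\sum_{j=0}^\infty\frac{t^j\,U_j}{\Gamma(1+\delta j)} .
\end{equation}
We will show that, for every probability measure $\mu$ and every $t\in[0,1)$, this limit exists in $C^2(\S^n)$ and is positive. Denote by $\hat u$ the function $u$ minus its $L^2(\S^n)$ projection onto the linear functions.

\begin{theorem}\label{T1}
Let $1\le k\le n$, and let $d\mu=f\,d\omega$ be a probability measure satisfying \eqref{OT}, with $0<\inf f\le\sup f<\infty$. Then $u=\lim_{t\to1}\hat u_t$ exists uniformly on $\S^n$. The Christoffel--Minkowski problem has a solution if and only if $u$ is convex, and $u$ is then the support function of a solution.
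\end{theorem}

To treat arbitrary measures, we measure the failure of convexity of a positive function $u$ by
\[
\Df(u)=\frac1{\max_{\S^n}u}\ \sup_{|x|,|y|\le1}\big(u(x+y)-u(x)-u(y)\big)\ \ge0 .
\]
We also put $\theta(\mu)=\min_{e\in\S^n}\int(x\cdot e)_+\,d\mu(x)$. Under \eqref{OT}, $\theta(\mu)>0$ means that $\mu$ is not concentrated on a great $(n-1)$-sphere.

\begin{theorem}\label{T2}
Let $1\le k\le n$, and let $\mu$ be a probability measure which is not concentrated on a great $(n-1)$-sphere. Then $\mu$ is the $k$-th area measure of a convex body if and only if
\begin{itemize}
\item[(i)] $\mu$ satisfies \eqref{OT};
\item[(ii)] $\mu$ vanishes on all great spheres of dimension $n-k-1$ (no condition if $k=n$);
\item[(iii)] $\liminf_{t\to1}\Df(u_t)=0$.
\end{itemize}
In this case the body $K$ is unique up to translation, and
\begin{equation}\label{rate}
\|\hat u_t-\hat h_K\|_{L^\infty(\S^n)}+\Df(u_t)\le C(1-t)^\gamma\qquad\forall\ t\in[0,1),
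\end{equation}
where $\gamma>0$ depends only on $n,k$, and $C$ only on $n,k,\theta(\mu)$.
\end{theorem}

The excluded measures are classified in Remark 4.1, so the theorem decides the problem for all measures. The uniqueness of $K$ is the classical Aleksandrov--Fenchel--Jessen theorem. Like the conditions of Firey, Berg and Li--Wan--Wang, condition (iii) is global. It asks for the convexity of an expression in $\mu$ and is not a pointwise inequality for the density.

The series \eqref{ut} is the expansion of a solution to
\begin{equation}\label{e2}
\big(1-s+su^{-k}\big)\,\sigma_k(W_u)=f_t .
\end{equation}
The term $su^{-k}$, which disappears as $t\to1$, keeps $u$ positive. Positivity makes the Alexandrov--Fenchel inequality available without convexity, and this inequality prevents the linearized equation from degenerating. Hence the solution is analytic on the whole interval $0\le t<1$ and is determined by its Taylor coefficients at $t=0$.

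Section 2 contains the inequalities that we need. In Section 3 we solve \eqref{e2} and prove \eqref{ut}. Theorems \ref{T1} and \ref{T2} are proved in Section 4. In Section 5 we obtain a necessary and sufficient condition for the $L_p$ problem with $p>1$.

\section{Mixed volumes of admissible functions}

Let $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$. By G\aa rding \cite{Ga}, this is a convex cone on which $H=\sigma_k^{1/k}$ is elliptic and concave. Moreover the polarization $\sigma_k(A_1,\dots,A_k)$ is positive when all $A_i\in\Gamma_k$. Let
\[
\A=\{u\in C^\infty(\S^n):\ u>0,\ W_u\in\Gamma_k\},
\]
and let $\Ab$ be its closure in $C^0(\S^n)$. The convex cone $\Ab$ contains $h_K$ whenever $0\in K$. Since $W_u$ is a Codazzi tensor, the form
\[
V(u_0,\dots,u_k)=\int u_0\,\sigma_k(W_{u_1},\dots,W_{u_k})\,d\omega
\]
is symmetric \cite{GMTZ}. We write $u[j]$ for $j$ copies of $u$.

By positivity and symmetry, $|V(w,u_1,\dots,u_k)|\le\|w\|_\infty\prod\|u_i\|_\infty$ for $u_i\in\A$. So $V$ extends continuously to $\Ab^{\,k+1}$, and then multilinearly to the span of $\Ab$, which contains all smooth functions. For $u\in\Ab$ there is a measure $m[u]$ with $V(v,u[k])=\int v\,dm[u]$. It is weakly continuous under uniform convergence of $u$. It equals $\sigma_k(W_u)\,d\omega$ for $u\in\A$, and $m[h_K]=S_k(K,\cdot)$.

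Put
\[
Q_j(u)=V(u[j],1[k+1-j]),\qquad Q=Q_{k+1}.
\]
Thus $Q_0=1$, $Q_1(u)=\int u\,d\omega$, $Q_k(u)=m[u](\S^n)$ and $Q(u)=\int u\,dm[u]$. The number $Q(h_K)$ is a multiple of the $(k+1)$-th intrinsic volume, so it is positive exactly when $\dim K\ge k+1$. For $2\le j\le k+1$ put
\[
\lan a,b\ran_{j,u}=V(a,b,u[j-2],1[k+1-j]).
\]

The next inequality is due to Guan, Ma, Trudinger and Zhu \cite{GMTZ}. We recall a proof by the method of Shenfeld and van Handel \cite{SvH}. See \cite{BO} for other recent extensions beyond convexity.

\begin{lemma}\label{AF}
Let $u\in\Ab$ and $\lan\cdot,\cdot\ran=\lan\cdot,\cdot\ran_{j,u}$. Then $\lan a,u\ran^2\ge\lan a,a\ran\lan u,u\ran$ for all $a$ in the span of $\Ab$.
\end{lemma}

\begin{proof}
We may assume that $u\in\A$ and that $a$ is smooth. Since $\lan a,b\ran=\int a\,\sigma_{j-1}(W_b,W_u[j-2])\,d\omega$ and $\Gamma_k\subset\Gamma_{j-1}$, it suffices to treat $j=k+1$. We show that the form has only one positive eigenvalue. For $k=1$ this follows from the spectrum of $\Delta_{\S^n}$.

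For $k\ge2$ let $Ta=u\,\sigma_k(W_a,W_u[k-1])/\sigma_k(W_u)$. This operator is elliptic and self-adjoint in $L^2(\nu)$, where $d\nu=u^{-1}\sigma_k(W_u)\,d\omega$, and $\lan a,b\ran=\int a\,Tb\,d\nu$. As $Tu=u>0$, its largest eigenvalue is $1$ and is simple. The concavity of $H$ gives
\[
\sigma_k(W_a,W_u[k-1])^2\ge\sigma_k(W_a,W_a,W_u[k-2])\,\sigma_k(W_u).
\]
Hence $\int(Ta)^2d\nu\ge V(u,a,a,u[k-2])=\int a\,Ta\,d\nu$. So every eigenvalue satisfies $\lambda^2\ge\lambda$, and those other than $1$ are nonpositive.
\end{proof}

As for convex bodies, Lemma \ref{AF} implies that $Q^{1/(k+1)}$ is concave on $\Ab$, and that for $u,v\in\Ab$,
\begin{gather}
Q(u)^{\frac1{k+1}}\le Q_k(u)^{\frac1k}\le\dots\le Q_1(u)\le\max u,\label{chain}\\
V(v,u[k])^{k+1}\ge Q(v)\,Q(u)^k.\label{Mink}
\end{gather}
The Cauchy--Schwarz inequality for the nonnegative form given by the lemma reads
\begin{equation}\label{CS}
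\big(\lan a,u\ran\lan b,u\ran-\lan a,b\ran\lan u,u\ran\big)^2\le
\big(\lan a,u\ran^2-\lan a,a\ran\lan u,u\ran\big)\big(\lan b,u\ran^2-\lan b,b\ran\lan u,u\ran\big).
\end{equation}

The first part of the next lemma is an inequality of reverse Khovanskii--Teissier type; compare \cite{LX}.

\begin{lemma}\label{coer}
For $h,v\in\Ab$ we have
\[
Q_1(h)\int v\,dm[h]\ge2^{-k}Q(h)\int v\,d\omega,\qquad \int v\,d\omega\ge c_n\max v .
\]
\end{lemma}

\begin{proof}
We may assume $h,v\in\A$. Let $b_i=V(v,h[i],1[k-i])$. Apply \eqref{CS} to $\lan\cdot,\cdot\ran_{j,h}$ with $a=v$ and $b=1$. Since $\lan v,v\ran$ and $\lan1,1\ran$ are nonnegative, we get $\lan v,1\ran\lan h,h\ran\le2\lan v,h\ran\lan1,h\ran$. That is,
\[
b_{j-2}\,Q_j(h)\le2\,b_{j-1}\,Q_{j-1}(h).
\]
The product over $j=2,\dots,k+1$ gives the first inequality. The second is the mean value inequality, since $v$ is positive and subharmonic in $\R^{n+1}\setminus\{0\}$.
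\end{proof}

For convex bodies, stability estimates of the following kind go back to Schneider \cite{S89}.

\begin{lemma}\label{stab}
Let $h,u\in\Ab$ satisfy $h,u\le\Lambda$ and $Q(h),Q(u)\ge\Lambda^{-1}$. Suppose that for some $\eta\ge0$,
\[
\int h\,dm[u]\le Q(h)+\eta,\qquad\int u\,dm[h]\le Q(u)+\eta .
\]
Then $\|\hat u-\hat h\|_{L^2}\le C\eta^{2^{-k}}$, where $C$ depends only on $k$ and $\Lambda$.
\end{lemma}

\begin{proof}
We may assume $\eta\le1$. By \eqref{Mink} and the hypotheses, $|Q(u)-Q(h)|\le C\eta$. Let $w=u-h$ and $h_r=h+rw$ for $r\in[0,1]$. The function $\phi(r)=Q(h_r)^{1/(k+1)}$ is concave, and
\[
\phi'(0)=\frac{\int u\,dm[h]-Q(h)}{\phi(0)^k}\le C\eta,\qquad
\phi'(1)=\frac{Q(u)-\int h\,dm[u]}{\phi(1)^k}\ge-C\eta .
\]
Hence $|\frac d{dr}Q_{k+1}(h_r)|\le C\eta$ on $[0,1]$. By concavity and \eqref{chain}, all $Q_j(h_r)$ lie between $C^{-1}$ and $C$.

Suppose that $|\frac d{dr}Q_j(h_r)|\le C\ve$ on $[0,1]$ for some $j\ge2$ and $\ve\le1$. As $Q_j(h_r)$ is a polynomial of degree at most $j$, its second derivative obeys a bound of the same form. For the form $\lan\cdot,\cdot\ran_{j,h_r}$ this means
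\[
|\lan w,h_r\ran|+|\lan w,w\ran|\le C\ve .
\]
Now \eqref{CS} with $a=w$, $b=1$ gives $|\lan w,1\ran|\le C\sqrt\ve$. Since $\frac d{dr}Q_{j-1}(h_r)=(j-1)\lan w,1\ran$, we can repeat the argument with $j-1$ and $\sqrt\ve$.

At $j=2$ we obtain $|Q_2(w)|+(\int w\,d\omega)^2\le C\eta^{2^{1-k}}$. For smooth $w$ we have $Q_2(w)=\int w(w+\frac1n\Delta_{\S^n}w)\,d\omega$, and expansion in spherical harmonics gives
\[
\|\hat w\|_{L^2}^2\le2\Big(\int w\,d\omega\Big)^2-Q_2(w).
\]
This inequality passes to our $w$ by approximation, and the lemma follows.
\end{proof}

Finally let $P_t$ be the Poisson operator, which multiplies spherical harmonics of degree $l$ by $t^l$. Then $\int gf_t\,d\omega=\int P_tg\,d\mu$, and $\|P_tg-g\|_\infty\le C\|g\|_{C^\alpha}(1-t)^\alpha$ for $0<\alpha<1$.

\begin{lemma}\label{pois}
We have $P_t\A\subset\A$. If every spherical cap of radius $r$ has $\mu$-measure at most $A$, then the same is true for $f_t\,d\omega$.
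\end{lemma}

\begin{proof}
It suffices to show that $P_t$ is an average of rotations. This is clear for $P_0$. It holds for $e^{r\Delta_{\S^n}}$, which averages rotations against the heat kernel of $SO(n+1)$. For $t=e^{-\tau}$ and $a=\frac{n-1}2$, the identity $l+a=\sqrt{l(l+n-1)+a^2}$ and the subordination formula give
\[
P_t=\int_0^\infty e^{r\Delta_{\S^n}}\,\frac{\tau}{2\sqrt\pi\,r^{3/2}}\,e^{-(\tau-2ar)^2/4r}\,dr,
\]
and the weight is a probability density.
\end{proof}

\section{Existence of an analytic family of solutions}

In view of Section 5 we allow a parameter $0<q\le k$, and consider
\begin{equation}\label{eq}
\sigma_k(W_u)=f_t\,\psi_t(u),\qquad\psi_t(r)=\frac{r^k}{(1-s)r^q+s}.
\end{equation}
Equation \eqref{e2} is the case $q=k$. From \eqref{ft} we have
\begin{equation}\label{low}
f_t\ge\frac{1-t}{(1+t)^n}\ge(1-t)^{n+1}=2s .
\end{equation}

\begin{theorem}\label{T3}
For every probability measure $\mu$ there is a real analytic curve $[0,1)\ni t\mapsto u_t\in C^{2,1/2}(\S^n)$ of solutions $u_t\in\A$ to \eqref{eq}, with $u_0=1$. It is given by \eqref{ut}, where $U_j$ are its Taylor coefficients at $t=0$. When $q=k$, these are the functions defined by \eqref{rec}.
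\end{theorem}

We need two lemmas. The first is proved by maximum principle computations of the kind used in \cite{GM03,HMS04} and \cite[Lemma 4.1]{LWW}.

\begin{lemma}\label{apriori}
Let $0\le t\le T<1$, and let $u\in\A$ solve \eqref{eq}. Then $\max u^q\ge s$, and
\[
u\ge C^{-1},\qquad\|u\|_{C^3(\S^n)}\le C,
\]
where $C$ depends only on $n,k,q,T$.
\end{lemma}

\begin{proof}
Write the equation as $H(W_u)=u\,b(x,u)$, where $b=\big(f_t/((1-s)u^q+s)\big)^{1/k}$. Since $s\ge s(T)>0$,
\begin{equation}\label{b}
b+|\D_xb|+|u\,b_u|\le C\qquad\text{for all }u>0 .
\end{equation}
At a maximum point of $u$ we have $W_u\le uI$, so $b\le1$, and \eqref{low} gives $\max u^q\ge s$. At a minimum point $b\ge1$, so $\min u^q\le2\max f_t$. Two-sided bounds for $u$ will therefore follow from a bound for $|\D\log u|$.

Let $\phi=\log u$ and $a=\D^2\phi+\D\phi\otimes\D\phi+I\in\Gamma_k$, so that $H(a)=b(x,e^\phi)$. At a maximum point of $|\D\phi|$ choose the frame so that $\D\phi=Le_1$, and assume $L\ge1$. Then $\phi_{1i}=0$ for all $i$ and $a_{11}=1+L^2$, and we may take $a$ diagonal.

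Let $H^{ij}$ be the derivatives of $H$ at $a$. Differentiating the equation and using \eqref{b} gives $\sum H^{ii}\phi_{ii1}\ge-CL$. The Ricci identity gives $\phi_{1ii}=\phi_{ii1}+L(1-\delta_{1i})$. Hence
\begin{equation}\label{grad}
0\ge\frac12\sum_iH^{ii}(|\D\phi|^2)_{ii}\ge\sum_iH^{ii}\phi_{ii}^2+L^2\sum_{i\ge2}H^{ii}-CL^2 .
\end{equation}
If $k=1$, then $H^{ii}=1/n$ and $\Delta_{\S^n}\phi=nb-n-L^2$. So the first sum is at least $(nb-n-L^2)^2/n^2$, and $L\le C$.

If $k\ge2$, let $E=\mathrm{diag}(0,1,\dots,1)$. All mixed terms in $\sigma_k(a+E)$ are nonnegative, and $\sum_{i\ge2}a_{ii}>0$ because $a\in\Gamma_2$. Therefore
\[
\sigma_k(a+E)\ge k\,\sigma_k(a,E[k-1])
=\frac{\binom{n-1}{k-1}a_{11}+\binom{n-2}{k-1}\sum_{i\ge2}a_{ii}}{\binom nk}\ge\frac knL^2 .
\]
By concavity, $\sum_{i\ge2}H^{ii}\ge H(a+E)-H(a)\ge(kL^2/n)^{1/k}-C$. Again \eqref{grad} gives $L\le C$. Thus $C^{-1}\le u\le C$ and $|\D u|\le C$ in all cases.

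For $k=1$ the remaining estimates follow from linear theory. For $k\ge2$ put $W=W_u$, $\tau=\operatorname{tr}W$ and $B(x,u)=u\,b(x,u)$, and now let $H^{ij}$ be the derivatives of $H$ at $W$. At a maximum point of $\tau$ take $W$ diagonal. We use the identity $\tau_{ii}=\Delta_{\S^n}W_{ii}-nW_{ii}+\tau$, the concavity of $H$, and $\sum H^{ii}\ge1$. They give
\[
0\ge\sum_iH^{ii}\tau_{ii}\ge\Delta_{\S^n}\big(B(x,u)\big)-nB+\tau\ge B_u\,\Delta_{\S^n}u-C+\tau .
\]
As $0\le B_u\le C$ and $\Delta_{\S^n}u\ge-nu$, we get $\tau\le C$. In $\Gamma_2$ we have $|W|\le\tau$. Since also $H(W)\ge C^{-1}$, the matrix $W$ stays in a compact subset of $\Gamma_k$. The Evans--Krylov and Schauder estimates \cite{GT} finish the proof.
\end{proof}

For $\psi(r)=r^{p-1}$, an argument similar to the next one appears in \cite{GX18}.

\begin{lemma}\label{inv}
Let $u\in\A$ solve $\sigma_k(W_u)=f\psi(u)$, and put $\beta=u\psi'(u)/(k\psi(u))$. If $0<\beta<1$ on $\S^n$, or $\beta>1$ on $\S^n$, then the linearized operator is an isomorphism from $C^{2,1/2}$ to $C^{1/2}$.
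\end{lemma}

\begin{proof}
The operator is elliptic and formally self-adjoint, so it suffices to prove injectivity. An element $v$ of the kernel is smooth and satisfies
\[
\sigma_k(W_v,W_u[k-1])=\beta v\,\sigma_k(W_u)/u .
\]
With $d\nu=u^{-1}\sigma_k(W_u)\,d\omega$ and $\lan\cdot,\cdot\ran=\lan\cdot,\cdot\ran_{k+1,u}$, we have
\[
\lan v,v\ran=\int\beta v^2d\nu,\qquad
\lan v,u\ran=\int\beta uv\,d\nu=\int uv\,d\nu,\qquad
\lan u,u\ran=\int u^2d\nu .
\]
Lemma \ref{AF} and the Cauchy--Schwarz inequality yield
\[
\int\beta v^2d\nu\int u^2d\nu\le\min\Big\{\int\beta v^2d\nu\int\beta u^2d\nu,\ \int v^2d\nu\int u^2d\nu\Big\}.
\]
Under either hypothesis this forces $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The function $1$ solves \eqref{eq} at $t=0$. The map $(t,u)\mapsto\sigma_k(W_u)-f_t\psi_t(u)\in C^{1/2}$ is real analytic for $|t|<1$ and positive $u\in C^{2,1/2}$. Moreover
\[
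\beta=1-\frac qk\,\frac{(1-s)u^q}{(1-s)u^q+s}\in(0,1).
\]
By Lemma \ref{inv} and the analytic implicit function theorem, every solution in $\A$ lies on a locally unique analytic curve of solutions. These are smooth by elliptic regularity, and hence belong to $\A$.

Suppose that the curve starting from $1$ is defined on $[0,T)$ with $T<1$. By Lemma \ref{apriori}, some sequence $u_{t_i}$ with $t_i\to T$ converges in $C^{2,1/2}$ to a solution in $\A$ at $t=T$. The local curve through this solution agrees with $u_t$ near $t_i$ for large $i$, so it extends $u_t$ beyond $T$. Thus the curve exists on $[0,1)$.

Fix $t<1$. The curve extends holomorphically to a convex complex neighbourhood of $[0,t]$. Let $\mathcal C$ be the boundary of a smaller such neighbourhood. The entire functions $E_\delta(z)=\sum z^j/\Gamma(1+\delta j)$ converge to $(1-z)^{-1}$ as $\delta\to0^+$, uniformly on compact subsets of $\mathbb C\setminus[1,\infty)$; see \cite[\S\S4.11, 8.10]{Ha}. For $\zeta\in\mathcal C$ we have $t/\zeta\notin[1,\infty)$. So, in $C^{2,1/2}$,
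\[
\sum_j\frac{t^jU_j}{\Gamma(1+\delta j)}=\frac1{2\pi i}\int_{\mathcal C}u_\zeta\,E_\delta(t/\zeta)\,\frac{d\zeta}\zeta
\ \longrightarrow\ \frac1{2\pi i}\int_{\mathcal C}\frac{u_\zeta\,d\zeta}{\zeta-t}=u_t .
\]

The linearization of $((1-s)u^q+s)\sigma_k(W_u)-f_tu^k$ at $t=0$, $u=1$ is $\frac kn\big(\Delta_{\S^n}+\frac{nq}{2k}\big)$. For $q=k$, comparing coefficients of $t^j$ therefore gives \eqref{rec}.

Finally, a rotation-equivariant multilinear map sends spherical harmonics of degrees $l_1,\dots,l_m$ to a sum of spherical harmonics of degrees at most $l_1+\dots+l_m$. By induction $U_j$ has degree at most $j$, and it depends polynomially on $\mu_1,\dots,\mu_j$.
\end{proof}

\section{Convex solutions to the Christoffel--Minkowski problem}

We now let $t\to1$. Put $M_t=\max u_t$ and $v_t=u_t/M_t$. The first lemma holds for all $0<q\le k$.

\begin{lemma}\label{bds}
If $\int v_tf_t\,d\omega\ge\kappa>0$, then $C^{-1}\le M_t\le C$ and $Q(u_t)\ge C^{-1}$, where $C$ depends only on $k,q,\kappa$.
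\end{lemma}

\begin{proof}
Let $\lambda=M_t^{-q}$ and $v=v_t\le1$. Then
\begin{equation}\label{scaled}
\sigma_k(W_v)=\frac{\lambda f_t\,v^k}{(1-s)v^q+s\lambda}.
\end{equation}
By Lemma \ref{apriori}, $s\lambda\le1$. Hence $\frac12\lambda f_tv^k\le\sigma_k(W_v)\le2\lambda f_t$. Since $f_t\,d\omega$ is a probability measure, Jensen's inequality and \eqref{chain} give
\[
\tfrac12\kappa^{k+1}\lambda\le Q(v)\le\min\big\{1,\ (2\lambda)^{(k+1)/k}\big\}.
\]
This bounds $\lambda$ from above and below, and then $Q(v)$ from below.
\end{proof}

Let $B(z,r)\subset\S^n$ denote the cap with centre $z$ and radius $r$. Firey \cite{F70b} proved that
\begin{equation}\label{Firey}
S_k(K,B(z,r))\le C_{n,k}\,(\operatorname{diam}K)^k\,r^{n-k}.
\end{equation}
A growth condition of this order gives equicontinuity.

\begin{lemma}\label{hold}
Let $v\in\A$ satisfy $v\le A$ and $m[v](B(z,r))\le Ar^{n-k}$ for all $z,r$. Then $\|v\|_{C^\alpha(\S^n)}\le C$, where $\alpha\in(0,1)$ depends only on $n,k$, and $C$ only on $n,k,A$.
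\end{lemma}

\begin{proof}
Let $N=n+1$, and let $B_r$ denote Euclidean balls. The eigenvalues of $D^2v(y)$ are $0$ and those of $|y|^{-1}W_v$. So $v$ is $k$-convex in $\R^N\setminus\{0\}$. Its Hessian measure $\nu=\sigma_k(D^2v)\,dy$ satisfies $\nu(B_r)\le Cr^{N-k}$ for balls contained in $\{\frac12<|y|<\frac32\}$.

If $k>N/2$, a $k$-convex function is locally H\"older continuous with exponent $2-N/k$, with a bound in terms of its supremum norm \cite{TW}. This proves the lemma in that case.

If $k\le N/2$, we use Labutin's estimate \cite{La} (see also \cite{W}). It states that if $g\le0$ is $k$-convex in $B_{3R}(y)$ with Hessian measure $\nu$, then
\[
|g(y)|\le C_0\inf_{B_R(y)}|g|+C_0\int_0^{2R}\Big(\frac{\nu(B_r(y))}{r^{N-2k}}\Big)^{1/k}\frac{dr}r ,
\]
where $C_0>1$ depends only on $N,k$. In our case the integral is at most $CR$.

Fix $z\in\S^n$ and $R<1/8$. Let $M(r)$ and $o(r)$ be the supremum and the oscillation of $v$ in $B_r(z)$. Apply the estimate to $g=v-M(4R)$ at every $y\in B_{R/2}(z)$. As $B_R(y)\supset B_{R/2}(z)$, we obtain
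\[
o(R/2)\le(C_0-1)\big(M(4R)-M(R/2)\big)+CR\le(C_0-1)\big(o(4R)-o(R/2)\big)+CR .
\]
Thus $o(R/2)\le(1-C_0^{-1})\,o(4R)+CR$, and iteration gives the H\"older estimate.
\end{proof}

The next lemma is a form of the Hyers--Ulam theorem on approximately convex functions \cite{HU}.

\begin{lemma}\label{cpt}
If $\Df(u_{t_i})\to0$, then a subsequence of $v_{t_i}$ converges uniformly to a support function $v\ge0$. It satisfies $\int v\,d\mu\ge\theta(\mu)$.
\end{lemma}

\begin{proof}
Let $\underline v_i$ be the convex envelope of $v_{t_i}$ on the closed unit ball. By Carath\'eodory's theorem and homogeneity, $\underline v_i(x)$ is the infimum of $\sum v_{t_i}(\lambda_jx_j)$ over convex combinations $x=\sum\lambda_jx_j$ of $n+2$ points of the ball. All partial sums lie in the ball, so
\[
0\le v_{t_i}-\underline v_i\le(n+1)\Df(u_{t_i}).
\]
The $\underline v_i$ are convex with values in $[0,1]$, hence uniformly Lipschitz in $B_{1/2}(0)$. By homogeneity, a subsequence of $v_{t_i}$ converges uniformly on $\S^n$ to a support function $v\ge0$ with $\max v=1$. The corresponding body contains $0$ and a unit vector $e$. Therefore $v\ge(x\cdot e)_+$.
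\end{proof}

For the rest of this section $q=k$. We have $\psi_t\le(1-s)^{-1}\le2-t$, and
\[
r\psi_t(r)\ge r-\frac{rs}{r^k+s}\ge r-s^{1/k}\ge r-(1-t).
\]
Consequently
\begin{equation}\label{two}
\sigma_k(W_{u_t})\le(2-t)f_t,\qquad Q(u_t)\ge\int u_tf_t\,d\omega-(1-t).
\end{equation}
Since $f_t\,d\omega\to\mu$ weakly, every uniform limit $u$ of a sequence $u_{t_i}$ with $t_i\to1$ satisfies
\begin{equation}\label{obst}
m[u]\le\mu,\qquad Q(u)=\int u\,dm[u]=\int u\,d\mu .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
We first assume (i)--(iii). Then $\theta=\theta(\mu)>0$. By Lemma \ref{cpt} there is a sequence $t_i\to1$ along which $v_{t_i}$ converges uniformly to a support function and $\int v_{t_i}f_{t_i}\,d\omega\ge\theta/2$. By Lemma \ref{bds} we may assume that $u_{t_i}\to h_K$ uniformly, with $Q(h_K)>0$. In particular $\dim K\ge k+1$.

By \eqref{obst}, $\nu=\mu-S_k(K,\cdot)$ is a nonnegative measure with $\int h_K\,d\nu=0$. By (i), $\int x\,d\nu=0$. For $z$ in the relative interior of $K$ we therefore have
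\[
\int\big(h_K(x)-z\cdot x\big)\,d\nu(x)=0 .
\]
The integrand is nonnegative and vanishes only for $x$ orthogonal to $K-z$. These $x$ form a great sphere of dimension at most $n-k-1$, or the empty set. As $\nu\le\mu$, condition (ii) gives $\nu=0$. Hence $\mu=S_k(K,\cdot)$.

Conversely, let $\mu=S_k(K,\cdot)$. Then (i) holds, and (ii) follows from \eqref{Firey} by covering the great sphere with $O(r^{-(n-k-1)})$ caps of radius $r$. It remains to prove \eqref{rate}, which implies (iii) and the uniqueness. Below, $C$ and $\kappa$ depend only on $n,k,\theta$.

Translate $K$ so that $0\in K$, and put $h=h_K$ and $R=\max h$. Then $h\ge R(x\cdot e)_+$ for some $e\in\S^n$. As $Q_k(h)=1$, \eqref{chain} gives
\[
\theta R\le\int h\,d\mu=Q(h)\le1\le Q_1(h)\le R .
\]
So $h$ is bounded and Lipschitz with constants at most $C$, and $Q(h)\ge\theta Q_1(h)\ge\theta$. By Lemmas \ref{pois} and \ref{coer},
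\[
\int v_tf_t\,d\omega=\int P_tv_t\,dm[h]\ge2^{-k}\theta\int P_tv_t\,d\omega=2^{-k}\theta\int v_t\,d\omega\ge\kappa>0 .
\]
Lemma \ref{bds} gives $C^{-1}\le M_t\le C$ and $Q(u_t)\ge C^{-1}$. By \eqref{Firey}, Lemma \ref{pois} and \eqref{two}, we can apply Lemma \ref{hold} to get $\|u_t\|_{C^\alpha}\le C$.

Put $\eta=(1-t)^\alpha$. Using \eqref{two} again,
\begin{align*}
\int h\,dm[u_t]&\le(2-t)\int P_th\,d\mu\le Q(h)+C\eta,\\
\int u_t\,dm[h]&\le\int P_tu_t\,d\mu+C\eta=\int u_tf_t\,d\omega+C\eta\le Q(u_t)+C\eta .
\end{align*}
Lemma \ref{stab} yields $\|\hat u_t-\hat h\|_{L^2}\le C\eta^{2^{-k}}$. Interpolation with the $C^\alpha$ bound gives $\|\hat u_t-\hat h\|_\infty\le C(1-t)^\gamma$. Since $\hat h$ is convex, $\Df(u_t)\le4\|\hat u_t-\hat h\|_\infty/M_t$. This proves \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have $\inf f\le f_t\le\sup f$. So Lemma \ref{coer} gives $\int v_tf_t\,d\omega\ge c_n\inf f$. By Lemmas \ref{bds} and \ref{hold}, the family $u_t$ is bounded in $C^\alpha$, and $M_t$ and $Q(u_t)$ have positive lower bounds.

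Let $g,h$ be two uniform limits along sequences $t\to1$. By \eqref{obst},
\[
\int h\,dm[g]\le\int h\,d\mu=Q(h),
\]
and the same holds with $g$ and $h$ exchanged. Lemma \ref{stab} with $\eta=0$ gives $\hat g=\hat h$. Hence $u=\lim\hat u_t$ exists. It is convex if and only if $\Df(u_t)\to0$, and the remaining assertions follow from Theorem \ref{T2}.
\end{proof}

\noindent{\bf Remark 4.1.}
Suppose that a probability measure $\mu=S_k(K,\cdot)$ is concentrated on $e^\perp$. The integral $\int|x\cdot e|\,d\mu$ is a multiple of the $k$-th intrinsic volume of the projection of $K$ to $e^\perp$; see \cite[Chapter 5]{S14}. Its vanishing gives $\dim K\le k$, and $\mu\ne0$ then gives $\dim K=k$. The $k$-th area measure of a $k$-dimensional body is a multiple of the uniform measure on the great sphere orthogonal to it. Thus, among the measures excluded from Theorem \ref{T2}, the area measures are exactly the uniform measures on great $(n-k)$-spheres.

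\medskip
\noindent{\bf Remark 4.2.}
The proof of Theorem \ref{T1} shows that $u=\hat h$ whenever $h\in\Ab$ solves $m[h]=\mu$, whether or not $h$ is convex. In particular, for $k=1$, $u$ is the Firey--Berg solution whenever the latter becomes nonnegative after adding a linear function. This includes all solvable cases. For $k=1$ and Lipschitz $f$, Theorem \ref{T1} is therefore another form of \cite[Theorem 1.2]{LWW}. For $k=n$ all functions in $\A$ are convex, so (iii) holds automatically and Theorem \ref{T2} is Minkowski's theorem.

\medskip
\noindent{\bf Remark 4.3.}
By \eqref{rate}, condition (iii) can be replaced by the inequalities $\Df(u_t)\le C(1-t)^\gamma$ for $0\le t<1$. So, under (i) and (ii), non-solvability always shows up at a single $t<1$. We have not computed $C$ and $\gamma$, and we do not know whether the term $su^{-k}$ in \eqref{e2} can be dropped when $1<k<n$.

\section{The $L_p$ Christoffel--Minkowski problem}

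For $p>1$, the $L_p$ problem asks for a convex body $K\ne\{0\}$ with $0\in K$ and
\begin{equation}\label{e3}
dS_k(K,\cdot)=\lambda\,h_K^{p-1}\,d\mu
\end{equation}
for some $\lambda>0$. If $p\ne k+1$, a dilation makes $\lambda=1$.

Sufficient conditions for smooth densities were given by Hu, Ma and Shen \cite{HMS04} for $p\ge k+1$, and by Guan and Xia \cite{GX18} for even data and $1<p<k+1$. For $k=1$ and $p\ge2$, a first order sufficient condition is in \cite[Theorem 4.1]{LWW}. Examples in \cite{GX18} show that the origin may lie on $\partial K$.

Let $\sum t^jU_j$, with $U_0=1$, be the formal power series solution to
\begin{align}
\big((1-s)u^{1-p}+su^{-k}\big)\,\sigma_k(W_u)&=f_t&&\text{if }1<p<k+1,\label{p1}\\
u^{t-p}\,\sigma_k(W_u)&=f_t&&\text{if }p\ge k+1.\label{p2}
\end{align}
As in \eqref{rec}, each $U_j$ is found by inverting $\Delta_{\S^n}+c$. Here $c=n(k+1-p)/2k$ in the first case and $c=n(k-p)/k$ in the second. Define $u_t$ by \eqref{ut}.

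\begin{theorem}\label{T5}
Let $1\le k\le n$ and $p>1$. Let $\mu$ be a probability measure which is not concentrated on a closed hemisphere and satisfies
\begin{equation}\label{growth}
\mu(B(z,r))\le Ar^{n-k}\qquad\text{for some $A$ and all }z,r.
\end{equation}
Then $u_t$ exists and is positive for all $t\in[0,1)$. Problem \eqref{e3} has a solution if and only if $\liminf_{t\to1}\Df(u_t)=0$. In this case $u_t/\max u_t\to h_K/\max h_K$ uniformly as $t\to1$.
\end{theorem}

Condition \eqref{growth} holds for all bounded densities. By \eqref{Firey} it is necessary for a solution with the origin in its interior. It is used only in the ``only if'' part and for the convergence.

\begin{proof}
Equation \eqref{p1} is \eqref{eq} with $q=k+1-p$, so Theorem \ref{T3} applies.

For \eqref{p2} we have $\beta=(p-t)/k>1$ and $b=(f_tu^{p-t-k})^{1/k}$. For $t\le T<1$, the inequalities $b\le1$ at a maximum of $u$ and $b\ge1$ at a minimum bound $u$ from both sides. On this range of $u$ the bound \eqref{b} holds. The rest of the proofs of Lemma \ref{apriori} and Theorem \ref{T3} is unchanged.

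Let $v_t=u_t/M_t$. Put $\lambda_t=M_t^{-q}$ in the first case and $\lambda_t=M_t^{p-t-k}$ in the second. Then $v_t$ satisfies \eqref{scaled}, respectively $\sigma_k(W_{v_t})=\lambda_tf_tv_t^{p-t}$. Suppose that along a sequence $t\to1$,
\begin{equation}\label{kap}
\int v_tf_t\,d\omega\ge\kappa>0 .
\end{equation}
Then $C^{-1}\le\lambda_t\le C$. In the first case this is Lemma \ref{bds}. In the second it follows in the same way from
\[
\kappa^{p+1}\lambda_t\le Q(v_t)\le\min\{1,\lambda_t^{(k+1)/k}\}.
\]
In both cases $\sigma_k(W_{v_t})\le Cf_t$.

Pass to a subsequence with $\lambda_t\to\lambda>0$. Because $p>1$, the functions $\lambda_tr^k/((1-s)r^q+s\lambda_t)$, respectively $\lambda_tr^{p-t}$, converge to $\lambda r^{p-1}$ uniformly on $[0,1]$. So every uniform limit $v$ of this subsequence satisfies
\begin{equation}\label{lim}
dm[v]=\lambda v^{p-1}d\mu,\qquad\int v\,d\mu\ge\kappa .
\end{equation}

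If $\liminf\Df(u_t)=0$, Lemma \ref{cpt} provides a sequence satisfying \eqref{kap} along which $v_t$ converges to a support function. By \eqref{lim}, this solves \eqref{e3}.

Conversely, let $h=h_K$ satisfy $dm[h]=\lambda'h^{p-1}d\mu$. Then $Q(h)=\lambda'\int h^pd\mu>0$ and $\mu\ge c\,m[h]$ for some $c>0$. Lemmas \ref{pois} and \ref{coer} give \eqref{kap} for all $t$. By \eqref{growth} and Lemmas \ref{pois} and \ref{hold}, the family $v_t$ is bounded in $C^\alpha$.

Let $v$ be any limit as $t\to1$. Rescale $v$ and $h$ so that $\int v^pd\mu=\int h^pd\mu=1$, and keep the names $\lambda,\lambda'$ for the new constants. Then $Q(v)=\lambda$ and $Q(h)=\lambda'$. By \eqref{Mink} and H\"older's inequality,
\[
\lambda^{\frac1{k+1}}(\lambda')^{\frac k{k+1}}\le\int v\,dm[h]=\lambda'\int vh^{p-1}d\mu\le\lambda' .
\]
Thus $\lambda\le\lambda'$, and $\lambda=\lambda'$ by symmetry. The hypotheses of Lemma \ref{stab} now hold with $\eta=0$, so $v-h$ is linear.

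It follows that $m[v]=m[h]$, and hence $v=h$ on the support of $\mu$. This support spans $\R^{n+1}$, so $v=h$. Therefore $v_t\to h/\max h$ uniformly, and $\Df(u_t)\to0$.
\end{proof}

\end{document}
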